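\documentclass[11pt,a4paper,leqno]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Th}{{\rm Th}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{Uniformizing variations of Hodge structures\\ in families of arbitrary dimension}
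\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract}.
The first cohomology of the family over a Teichm\"uller curve contains the local system that uniformizes the base. We study smooth families of projective $n$-folds with this property. We show that the uniformizing system occurs at most $n$ times and that the zeros of the corresponding one-forms map to torsion points.
\newline
The main result is that over a compact base the fibres satisfy $\chi(\cO)=0$. In particular they are not of general type if they are surfaces or have maximal Albanese dimension. For $n=1$ these are theorems of M\"oller and Veech. The proofs use no Teichm\"uller theory.}
\end{quote}

\section*{Introduction}

Let $C=\HH/\Gamma$ be an algebraic curve and let $\LL$ be the rank two local system given by the Fuchsian embedding $\Gamma\subset\SL_2(\RR)$. M\"oller \cite{Mo06a} proved that a smooth family of curves of genus $g\geq 2$ over $C$ comes from a Teichm\"uller curve generated by a one-form if and only if, up to unramified coverings, its variation of Hodge structures (VHS) contains $\LL$. Three facts underlie the algebraic geometry of such families. The summand $\LL$ occurs only once, and this gives real multiplication \cite{Mo06a}. The zeros of the generating one-form differ by torsion points of the factor with real multiplication \cite{Mo06b}. The curve $C$ is never compact \cite{Ve89}.

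The condition on the VHS makes sense for fibres of any dimension, but Teichm\"uller's theorem, pseudo-Anosov maps and saddle connections are then no longer available. M\"oller pointed out in \cite{Mo06a}, Remark 2.5, that an algebraic argument for multiplicity one was missing, and that it would allow results of Viehweg and Zuo \cite{VZ06} to be carried over to higher dimension. We give such an argument and extend all three facts.

Let $f:\cX\to C$ be smooth and projective, with connected fibres $X_t$ of dimension $n$. Suppose that $\LL$ occurs in $R^1f_*\RR$ with multiplicity $m\geq1$. Each copy of $\LL$ gives a holomorphic one-form on $X_t$, up to a scalar. Together with their Galois conjugates the copies define a quotient $\cA$ of the Albanese scheme and a morphism $a:\cX\to\cA$. The fibres $A_t$ have dimension $rm$, where $r$ is the degree of the trace field of $\Gamma$. We assume nothing about the rest of the VHS, and $\Gamma$ need not be arithmetic.

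\medskip\noindent
{\bf Theorem \ref{mult}.} The $m$ one-forms coming from $\LL$ have non-zero wedge product on every fibre. In particular $m\leq n$.

\medskip\noindent
{\bf Theorem \ref{torsion}.} For a generic copy of $\LL$ there is an integer $N$ such that, for all but finitely many $t$, the zeros of its one-form on $X_t$ map to $N$-torsion points of $A_t$.

\medskip
The bound $m\leq n$ is sharp. Genericity is defined in Section \ref{coord} and is automatic if $m=1$. Both theorems follow from one computation of Eichler--Shimura type, Lemma \ref{flat}. The main result concerns compact curves.

\medskip\noindent
{\bf Theorem \ref{main}.} Suppose that $C$ is compact. Then $H^k(X_t,a^*\cN)=0$ for all $k$, all $t$ and general $\cN\in\Pic^0(A_t)$. In particular $\chi(\cO_{X_t})=0$.

\medskip\noindent
{\bf Corollary \ref{cusps}.} Suppose that the fibres are of general type, and that $n\leq2$, or $n=3$ and $K_{X_t}$ is nef, or $X_t$ has maximal Albanese dimension. Then $C$ is not compact.

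\medskip
Over a compact curve we also obtain $rm\leq n$ and a bound for the Kodaira dimension, see Corollary \ref{kodaira}. We do not know whether Corollary \ref{cusps} holds for all varieties of general type.

The idea of the proof is as follows. Saddle connections are replaced by the jumps of Lefschetz thimbles under a change of direction. Over a compact base the Milnor tubes of the one-form have a uniform size, and by moving in $\HH$ we can stretch them arbitrarily far in any direction. So there are no jumps. The monodromy then forces the integrals over thimbles to be entire functions of the Laplace parameter. They tend to zero at infinity, hence they vanish.

The closest earlier results in higher dimension concern the Arakelov inequality in weight $n$ and for pluricanonical direct images. Strictness is studied in \cite{VZ06} and by Lu, Yang and Zuo \cite{LYZ}. Hu, L\"u and Zuo \cite{HLZ} relate the case of equality to Kobayashi geodesics. Exponential integrals over thimbles go back to Pham \cite{Ph83}, and the description of their jumps as wall-crossing is developed by Kontsevich and Soibelman \cite{KoSo}. We borrow this point of view, together with Novikov's completed chain complex and the use of Kashiwara's index theorem for invariant one-forms as in \cite{FK00}.

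\section{Setup}

\subsection{The uniformizing system}
We take $\Gamma\subset\SL_2(\RR)$ to be a torsion-free lattice whose parabolic elements are unipotent. On $\HH$ the system $\LL$ has a flat real basis $e_1,e_2$, and it carries the VHS in which $e_1+\tau e_2$ spans the $(1,0)$-part at $\tau\in\HH$.

We freely replace $C$ by finite unramified coverings. So we may suppose that the local monodromies of $R^1f_*\QQ$ are unipotent, that its algebraic monodromy group is connected, and that further coverings change neither $m$ nor the trace field. The hypothesis $m\geq1$ then says that the Higgs bundle of $R^1f_*\CC$ has a rank two summand with maximal Higgs field. Indeed such a summand corresponds to $\LL$ twisted by a unitary character \cite{VZ04}, and the character has finite order by \cite{De71}, 4.2.8.

\subsection{The abelian scheme}\label{scheme}
By Deligne's semisimplicity theorem (\cite{De87}, Prop.~1.13) the isotypic components of $R^1f_*\CC$ are sub-VHS. Those of $\LL$ and of its Galois conjugates add up to a rational sub-VHS $\WW_{\max}$ of rank $2rm$.

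Let $\WW\subset\WW_{\max}$ be any non-zero rational sub-VHS, and let $\cA\to C$ be a quotient of the Albanese scheme with first cohomology $\WW$. The introduction refers to $\WW=\WW_{\max}$. Choose a multisection of $f$, of degree $d$ say. Sending $x$ to $d\cdot x$ minus the multisection defines a morphism $a:\cX\to\cA$ over $C$, which is injective on first cohomology.

Put $\Lambda=H_1(A_t,\ZZ)$. The eigenvalues of $\gamma\in\Gamma$ on $\Lambda$ are conjugates of its eigenvalues on $\LL$. Hence
\begin{equation}\label{hyp}
\gamma-1 \text{ is invertible on } \Lambda_\QQ \text{ for every hyperbolic } \gamma\in\Gamma.
\end{equation}

\subsection{Flat coordinates}\label{coord}
The universal covering of $\cA$ is, as a real manifold, $\HH\times\Lambda_\RR$. Let $U=\Hom(\LL_\CC,\WW_\CC)$. Both $\LL$ and $\WW$ have exactly the types $(1,0)$ and $(0,1)$, so Deligne's theorem shows that $U$ is of type $(0,0)$. For $u\in U$ we put
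$$x_u=u(e_1),\qquad y_u=u(e_2),\qquad b_u=(x_u,y_u):\Lambda_\RR\to\CC^2.$$
The map $b_u$ is $\Gamma$-equivariant if we view $\CC^2$ as the fibre of $\LL_\CC^\vee$. The function
$$z_u(\tau,v)=x_u(v)+\tau\,y_u(v)$$
is holomorphic on the universal covering of $\cA$. Its differential along the fibres is an invariant one-form $\omega_u$. Over a point of $C$ this form is defined up to a scalar that does not depend on $u$.

We call $u$ {\em generic} if $b_u$ is injective on $\Lambda$. A vector $\lambda\in\Lambda$ killed by all the $b_u$ is killed by their Galois conjugates, hence is zero. So the non-generic $u$ lie in countably many proper subspaces of $U$, and there are real generic elements.

\section{Zeros of the differentials}

\begin{Lemma}\label{flat}
Let $u\in U$. Let $B$ be a smooth connected curve, finite over $C$, and let $s:B\to\cX$ be a morphism over $C$ whose image consists of zeros of $a^*\omega_u$. Lift $a\circ s$ to a map $(\tau,\beta):\wt B\to\HH\times\Lambda_\RR$ of universal coverings. Then there is $v\in\Lambda_\QQ$ with
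$$z_u(\tau,\beta)=z_u(\tau,v)\quad\text{on }\wt B.$$
If $u$ is generic, then $a\circ s$ is a torsion section.
\end{Lemma}

\noindent{\bf Proof:} Put $\zeta=z_u(\tau,\beta)$. Locally $\zeta=G\circ s$, where $G$ is the pullback to $\cX$ of a branch of $z_u$. Since $f$ is smooth, $\tau$ is part of a coordinate system on $\cX$. By hypothesis the derivatives of $G$ in the other coordinates vanish along $s$. Therefore
$$d\zeta=y\,d\tau$$
with a function $y$ that is holomorphic on all of $\wt B$, including the ramification points of $\tau$.

Let $g=(\zeta-\tau y,\,y):\wt B\to\CC^2$ and $b=b_u\circ\beta$. Then
$$g-b=w\cdot(-\tau,1),\qquad dg=(-\tau,1)\,dy,\qquad\text{where } w=y-y_u(\beta).$$
So $g-b$ and $dg$ annihilate the $(1,0)$-part of $\LL$, and these two conditions determine $g$. The group $\pi_1(B)$ acts on $\Lambda_\RR$ by affine maps preserving $\Lambda$, and $\beta$ is equivariant. It follows that $b$ and $g$ are both equivariant for the induced affine action on $\CC^2$. Thus the one-form
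$$\psi=\det(g-b,\,d\ol g)=(\ol\tau-\tau)\,w\,d\ol y$$
descends to $B$. Its differential is
$$d\psi=(\ol\tau-\tau)\,dy\wedge d\ol y-\big(x_u(d\beta)+\ol\tau\,y_u(d\beta)\big)\wedge d\ol y.$$
The form in brackets is the complex conjugate of $d(z_{\ol u}(\tau,\beta))-y_{\ol u}(\beta)\,d\tau$. It is therefore of type $(0,1)$, and
\begin{equation}\label{stokes}
d\psi=-2i\,\Im\tau\;dy\wedge d\ol y .
\end{equation}

Consider a cusp of $B$. After a change of the basis $e_1,e_2$ it lies at $\tau=\infty$ and has a local parameter $q=\exp(2\pi i\tau/l)$ with $l>0$. A multiple of $a\circ s$ extends to the semi-abelian model of $\cA$, so it is the exponential of a holomorphic section of the Lie algebra. This Lie algebra is dual to the Deligne extension of the Hodge bundle, of which $\omega_u$ is a regular section. Hence $\zeta$ is the sum of a holomorphic function of $q$ and a linear function of $\tau$. The same holds for $\zeta'=z_{\ol u}(\tau,\beta)$. Since $y_u(\beta)=(\zeta-\ol{\zeta'})/(\tau-\ol\tau)$, the function $w$ is bounded on vertical strips, while $dy=O(|q|)\,d\tau$. So the integral of $\psi$ over small loops around the cusp tends to zero.

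By Stokes' theorem and (\ref{stokes}) we have $dy=0$. Thus $g$ is constant, and it is a fixed point of $\pi_1(B)$. Choose an element of $\pi_1(B)$ with hyperbolic image in $\Gamma$. It has a unique fixed point in $\CC^2$, and by (\ref{hyp}) it has a fixed point $v\in\Lambda_\QQ$. Hence $g=b_u(v)$, which is the first claim.

If $b_u$ is injective on $\Lambda_\QQ$, then all of $\pi_1(B)$ fixes $v$. So the class of $a\circ s$ in $H^1(B,\Lambda_\QQ)$ is zero. By (\ref{hyp}) the abelian scheme has no fixed part over $B$, and Manin's theorem of the kernel \cite{Ma63} shows that $a\circ s$ is torsion. \hfill$\Box$

\begin{Thm}\label{torsion}
Let $u\in U$ be generic and let $Z\subset\cX$ be the zero locus of $a^*\omega_u$. There is an integer $N\geq 1$ such that every irreducible component of $Z$ that dominates $C$ is mapped into $\cA[N]$. In particular $a(Z\cap X_t)\subset A_t[N]$ for all but finitely many $t$.
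\end{Thm}

\noindent{\bf Proof:} Every point of such a component lies on an irreducible curve in it that dominates $C$. By Lemma \ref{flat} the component is covered by the countably many closed sets $a^{-1}(\cA[N])$, so it lies in one of them. \hfill$\Box$

\section{The multiplicity}

In this section $\WW=\WW_{\max}$, so that $\dim U=m$.

\begin{Thm}\label{mult}
Let $u_1,\ldots,u_m$ be a basis of $U$. Then $a^*\omega_{u_1}\wedge\cdots\wedge a^*\omega_{u_m}$ is a non-zero form on every fibre $X_t$. In particular $m\leq n$.
\end{Thm}

\noindent{\bf Proof:} For any $v_1,\ldots,v_k\in U$ the rule $e^k\mapsto v_1(e)\cup\cdots\cup v_k(e)$ defines a map of local systems ${\rm Sym}^k\LL_\CC\to R^kf_*\CC$. Its source is irreducible, so it is zero or injective. Hence a wedge product of forms $a^*\omega_v$ vanishes on one fibre only if it vanishes on all of them.

Suppose the theorem is false. Choose a subspace $U'\subset U$ of minimal dimension $d+1$ whose forms have zero wedge product. Then $d\geq1$. On an open set $\cX^\circ$ meeting every fibre, the forms from $U'$ span a subspace of dimension $d$ of the relative cotangent space. The linear relation between them defines a morphism
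$$\varphi:\cX^\circ\to\PP(U')\cong\PP^d .$$
By minimality, the image of $X_t\cap\cX^\circ$ lies in no hyperplane.

We claim that $\varphi$ is dominant on $X_t\cap\cX^\circ$. If not, its rank there is less than $d$. Let $F$ be an irreducible component of a general fibre of this restriction, and let $U_F\subset U'$ consist of those $v$ for which $a^*\omega_v$ restricts to zero on $F$. Then $U_F\neq U'$, because $F$ has codimension less than $d$ in $X_t$. By the definition of $\varphi$ we have $\varphi(F)\in\PP(U_F)$. But $U_F$ depends only on the abelian subvariety of $A_t$ generated by the differences of points of $a(F)$. There are only countably many of these. So the image of $X_t\cap\cX^\circ$ lies in a single $\PP(U_F)$, a contradiction.

Thus $(\varphi,f):\cX^\circ\to\PP(U')\times C$ is dominant. Choose a small ball on which it is a submersion. On this ball choose a holomorphic lift $u(x)\in U'$ of $\varphi$ and a lift of $a$ to $\HH\times\Lambda_\RR$. The functions $z_v$ for $v\in U'$ then form a holomorphic map $z$ from the ball to the dual of $U'$.

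Through each point $x$ of the ball passes an algebraic curve that dominates $C$ and on which $\varphi$ is constant. Lemma \ref{flat} applies to the normalization of its closure in $\cX$. It gives $\mu\in\Lambda_\QQ$ with
$$\langle u(x),\,z(x)-z(\tau(x),\mu)\rangle=0 .$$
Since $\Lambda_\QQ$ is countable, one $\mu$ works on the whole ball. Differentiate this identity along a fibre of $f$. There $\langle u,dz\rangle=0$, so $\langle du,\,z-z(\tau,\mu)\rangle=0$. As $\varphi$ is a submersion on the fibre, $u$ and its derivatives span $U'$. Hence $z=z(\tau,\mu)$ is constant on the fibre. This contradicts $d\geq1$. \hfill$\Box$

\begin{Rem}{\rm
The $n$-th fibre power of the family over a Teichm\"uller curve has $m=n$. Its fibres are of general type and of maximal Albanese dimension, and they have $\chi(\cO)\neq0$. So the bound is sharp, and compactness is needed in what follows.}
\end{Rem}

\section{Thimbles over a compact curve}\label{thimbles}

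From now on $C$ is compact. We fix a real generic $u$ and drop it from the notation. By Theorem \ref{torsion} we may compose $a$ with multiplication by an integer, so that the components of $Z$ dominating $C$ map to the zero section.

Let $\wt\cX\to\cX$ be the pullback of the universal covering of $\cA$. It need not be connected. Its deck group is $\Lambda\rtimes\Gamma$, and it has a proper map $(\tau,\pi):\wt\cX\to\HH\times\Lambda_\RR$. We write $\wt X_\tau$ for the fibre over $\tau$. We regard $b=(x,y)$ and $z=x+\tau y$ as functions on $\wt\cX$, with values in $\RR^2$ and $\CC$.

On $\Lambda_\RR$ we use the Hodge norm $|\cdot|_\tau$ of a polarization. On $\RR^2$ we use the Euclidean norm $|\cdot|$ and the $\Gamma$-invariant family of norms
$$|(x,y)|_\tau=|x+\tau y|/\sqrt{\Im\tau}.$$
For $p\neq0$ the set $\{\tau:|p|_\tau<\varepsilon\}$ is a horoball.

Fix a degree $k$. All homology has complex coefficients. Put
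$$R=\CC[\Lambda],\qquad \TT={\rm Spec}\,R=\Hom(\Lambda,\CC^*),\qquad M=H_k(\wt\cX).$$
Since $f$ is smooth, $M=H_k(\wt X_\tau)$ for every $\tau$. It is a finitely generated $R$-module with a compatible action of $\Gamma$.

\subsection{Milnor tubes}

For $\rho,\varepsilon>0$ let
$$T_\tau=\{|\pi|_\tau\leq\rho,\ |b|_\tau\leq\varepsilon\}\subset\wt X_\tau,\qquad T_{\tau,p}=T_\tau\cap b^{-1}(p).$$

\begin{Lemma}\label{tubes}
One can remove from $C$ finitely many open round discs with disjoint closures, and choose $\rho$ and $\varepsilon$, such that the following holds on the preimage $\HH_0\subset\HH$ of the complement.
\begin{itemize}
\item[i)] The critical points of $b$ on $\wt X_\tau$ lie in $\pi^{-1}(\Lambda)$. At these points $db$ vanishes on the whole tangent space of $\wt\cX$.
\item[ii)] The map $b$ is a submersion on $T_\tau\cap\{|\pi|_\tau=\rho\}$. The pairs $(T_\tau,T_{\tau,p})$ form a fibre bundle over
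$$\Omega=\{(\tau,p)\in\HH_0\times\RR^2:\ 0<|p|_\tau<\varepsilon\}.$$
\end{itemize}
\end{Lemma}

\noindent{\bf Proof:} Remove discs around the images of the components of $Z$ that do not dominate $C$. This gives the first statement of i). For the second we may suppose that the critical point lies over $0\in\Lambda$. It lies on a curve of critical points on which $\tau$ is not constant and $z=0$. At the points of this curve the full differential $dz$ is a multiple of $d\tau$, and restriction to the curve shows that the factor is zero. Since $y=0$ there, we get $dx+\tau\,dy=0$. Both $dx$ and $dy$ are real, so they vanish.

Near the zero section of $\cA$ the equation $z=0$ defines an analytic hypersurface. Choose complex analytic Whitney stratifications of the proper map $a$ over this hypersurface, such that the zero section is a union of strata (\cite{GM88}, I.1.7). Remove discs around the finitely many points of the zero section that are strata. Near the compact remainder, Whitney's conditions imply that $(\tau,|\pi|_\tau^2)$ is a submersion on all other strata (\cite{Mat12}, Lemma 7.3). Hence for small $\rho$ it is a submersion on the smooth hypersurface $\{z=0,\ 0<|\pi|_\tau\leq\rho\}$ of $\wt\cX$ over $\HH_0$.

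Since $\HH_0/\Gamma$ is compact, the first statement of ii) follows for small $\varepsilon$. We also take $\rho$ so small that the $\rho$-balls around the points of $\Lambda$ are disjoint. Then $0$ is the only critical value of $b$ on $T_\tau$, and Ehresmann's theorem applies. \hfill$\Box$

\medskip
So the groups $\Phi_j(\tau,p)=H_j(T_\tau,T_{\tau,p})$ form $\Gamma$-equivariant local systems on $\Omega$. We need two standard properties of Milnor tubes.

First, every class in $\Phi_j(\tau,p)$ is represented by a chain lying over the segment $[0,p]$. Indeed $T_\tau$ retracts to its part over the union of this segment and an arbitrarily small disc, and the part over the segment is a compact subanalytic set, hence a neighbourhood deformation retract.

Second, the intersection pairing
\begin{equation}\label{dual}
\Phi_k(\tau,-p)\times\Phi_{2n-k}(\tau,p)\to\CC
\end{equation}
is perfect. To see this, cut $\partial T_\tau$ into two halves along the preimage of a line through $0$ that separates $p$ from $-p$. By Lemma \ref{tubes} ii) each half retracts to a fibre over a boundary point of the disc. Now apply Lefschetz duality.

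\begin{Lemma}\label{rank}
The rank of $M$ over $R$ equals the rank of $\Phi_k$.
\end{Lemma}

\noindent{\bf Proof:} Consider a fibre $a:X\to A$ over a point of $\HH_0$. Let $P_j$ be the perverse cohomology sheaves of $Ra_*\CC_X$. Their singular supports meet the graph of $\Re\omega$ only over $0\in A$. Let $\phi$ be the functor of vanishing cycles of $z$ near $0$, shifted so that it is exact for the perverse $t$-structure. Then $\phi(P_j)$ is a vector space supported at $0$, and it equals $H^j(T_\tau,T_{\tau,p})$. Kashiwara's index theorem (\cite{KS90}, Section 9.5), applied to the section $\Re\omega$, gives $\chi(A,P_j)=\dim\phi(P_j)$.

After twisting by a general character in $\TT$, each $P_j$ has cohomology only in degree zero \cite{KW15}. So the $k$-th twisted Betti number of $X$ for a general character is $\chi(A,P_k)$. This number is the rank of $M$. \hfill$\Box$

\subsection{Absence of jumps}

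Call $p\in\RR^2\setminus\{0\}$ {\em free} if the line $\RR p$ contains no $b(\lambda)$ with $0\neq\lambda\in\Lambda$. This excludes only countably many lines.

Let $(\tau,p)\in\Omega$ with $p$ free. Using an invariant metric, lift the constant vector field $p$ to $\wt X_\tau\setminus\pi^{-1}(\Lambda)$. Trajectories starting over $p$ exist for all positive times. Indeed the lifted field is bounded outside the preimages of the $\rho/2$-balls around $\Lambda$. So in finite time a trajectory visits only finitely many of these and stays in a compact set. It stays away from $\pi^{-1}(\Lambda)$ because $p$ is free.

Given a relative cycle $\delta$ of $(T_\tau,T_{\tau,p})$, we attach to it the chain swept out by $\partial\delta$ under this flow. The result is the {\em thimble} $\Th(\delta)$, a locally finite cycle on which $b$ is proper. We may take it to lie over the ray $\RR_{\geq0}\,p$.

For $c\in M$ and $\delta\in\Phi_{2n-k}(\tau,p)$ we obtain an intersection number $c\cdot\Th(\delta)$. It is unchanged under parallel transport of $\delta$ along a path in $\Omega$ on which the direction of $p$ is constant, since the thimbles then vary in a proper homotopy. The next lemma allows the direction to change. Let
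$$\Omega_L=\{(\tau,p)\in\Omega:\ |p|>L\}.$$

\begin{Lemma}\label{nojump}
Each $\Omega_L$ is non-empty and connected. For every $c\in M$ there are $L$ and a flat section $\ell_0(c)$ of $\Phi_{2n-k}^\vee$ over $\Omega_L$ such that $\ell_0(c)(\delta)=c\cdot\Th(\delta)$ whenever $p$ is free.
\end{Lemma}

\noindent{\bf Proof:} The projection $\Omega_L\to\{|p|>L\}$ is open. Each fibre is a horoball from which round discs with disjoint closures have been removed. So the fibres are non-empty and connected, and the first claim follows.

Represent $c$ by a cycle in one fibre $\wt X_{\tau_0}$ over $\HH_0$, and choose $L$ with $|b|<L-1$ on this cycle. We claim that for {\em every} $\tau\in\HH_0$ the class $c$ has a representative $c_\tau\subset\wt X_\tau$ on which $|b|<L$. Join $\tau_0$ to $\tau$ by a path $[0,1]\to\HH_0$. Near a point where $b$ is a submersion on the fibre, the tangent vector of the path has a lift $\xi$ with $db(\xi)=0$. Near any other point every lift satisfies $|db(\xi)|<1$, by Lemma \ref{tubes} i). The form $db$ is $\Lambda$-invariant. So a partition of unity gives a $\Lambda$-invariant lift with $|db(\xi)|<1$ everywhere, and its flow proves the claim.

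For $(\tau,p)\in\Omega_L$ the cycle $c_\tau$ misses $T_{\tau,p}$. Hence $c_\tau\cdot\delta$ is defined for $\delta\in\Phi_{2n-k}(\tau,p)$, and it is unchanged under small displacements of $\tau$, $p$ and $c_\tau$. If $p$ is free it equals $c\cdot\Th(\delta)$, because the rest of the thimble lies in $\{|b|>L\}$. Free points are dense, so the number is independent of the choice of $c_\tau$ for all $p$. \hfill$\Box$

\subsection{The homology of the abelian covering}

We fix $\tau_0\in\HH_0$ and write $\wt X=\wt X_{\tau_0}$.

\begin{Prop}\label{module}
There are a finite-dimensional vector space $\Psi$ and an $R$-linear map $\ell:M\to\Psi\otimes R$ with the following properties.
\begin{itemize}
\item[i)] The kernel of $\ell$ is torsion, and the support of its cokernel has codimension at least two in $\TT$.
\item[ii)] Let $h:\RR^2\to\RR$ be linear, with $h\circ b$ injective on $\Lambda$. Suppose that $\ell(c)=e\otimes P\neq0$, and let $\lambda$ be the exponent of $P$ at which $h\circ b$ is largest. Then $c$ is represented by a subanalytic cycle in $\wt X$ on which $h\circ b\leq h(b(\lambda))$, with equality only where $b=b(\lambda)$.
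\end{itemize}
\end{Prop}

\noindent{\bf Proof:} Let $\Psi=\varinjlim_L H^0(\Omega_L,\Phi_{2n-k}^\vee)$. It is finite-dimensional since the $\Omega_L$ are connected. The group $\Gamma$ acts on $\Psi$, and Lemma \ref{nojump} gives an equivariant linear map $\ell_0:M\to\Psi$. Writing $[\lambda]\in R$ for translation by $\lambda$, we put
$$\ell(c)=\sum_{\lambda\in\Lambda}\ell_0([-\lambda]c)\otimes[\lambda].$$

Let $h$ be as in ii). Choose a free $p$ with $(\tau_0,p)\in\Omega$ and $h(p)>0$. There is a path in $\Omega$ starting at $(\tau_0,p)$ whose second coordinate goes to infinity along $\RR_{>0}\,p$. Transport along it gives an injection $j:\Psi\to\Phi_{2n-k}(\tau_0,p)^\vee$ with
\begin{equation}\label{coeff}
j\big(\ell_0([-\lambda]c)\big)(\delta)=c\cdot[\lambda]\Th(\delta).
\end{equation}
On $\Th(\delta)$ the function $h\circ b$ is proper and bounded below. So only finitely many $\lambda$ with $h(b(\lambda))\geq0$ contribute to $\ell(c)$. The same argument with $-h$ and $-p$ applies to the remaining $\lambda$. Hence the sum is finite. The map $\ell$ is $R$-linear and $\Gamma$-equivariant.

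Let $\widehat R$ be the Novikov field of formal sums $\sum a_\lambda[\lambda]$ that have finitely many terms in each half space $\{h\circ b\geq{\rm const}\}$. Lift a triangulation of the compact fibre to $\wt X$. The complex $C_*(\wt X)\otimes_R\widehat R$ consists of the chains with finitely many simplices in each such half space, and its $k$-th homology is $M\otimes_R\widehat R$. The intersection numbers (\ref{coeff}) make sense for these cycles, and they compute the $\widehat R$-linear extension of $j\circ\ell$.

By (\ref{dual}) there are dual bases $\delta_i^-$ of $\Phi_k(\tau_0,-p)$ and $\delta_i^+$ of $\Phi_{2n-k}(\tau_0,p)$. We represent them over $[-p,0]$ and $[0,p]$. The thimbles $\Th(\delta_i^-)$ define classes in $M\otimes_R\widehat R$. Since $p$ is free, they are disjoint from all translates $[\lambda]\Th(\delta_{i'}^+)$ with $\lambda\neq0$. So they are mapped to a basis of $\Phi_{2n-k}^\vee\otimes\widehat R$. By Lemma \ref{rank} they form a basis of $M\otimes_R\widehat R$. It follows that $j$ is bijective and that $\ell$ has torsion kernel and cokernel.

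The support of the cokernel is a $\Gamma$-invariant proper subvariety of $\TT$. Suppose it had a divisor $\{P=0\}$ as a component. A subgroup of finite index in $\Gamma$ would preserve $P$ up to units of $R$, hence it would preserve the finite set of differences of exponents of $P$. This set contains a non-zero vector, which contradicts (\ref{hyp}). This proves i).

In the situation of ii) we have $c=P\cdot\Th(\delta)$ in $M\otimes_R\widehat R$, for a linear combination $\delta$ of the $\delta_i^-$. The difference of the two sides is the boundary of an infinite chain. Truncating that chain at a very low level of $h\circ b$ shows that $c$ is homologous to a compact cycle lying over
$$\big(b(\lambda)-\RR_{\geq0}\,p\big)\ \cup\ \{h\leq h(b(\lambda))-\eta\}$$
for some $\eta>0$. The preimage of this set in $\wt X$ is closed and subanalytic, so the cycle can be chosen subanalytic. \hfill$\Box$

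\section{Vanishing of twisted forms}

\begin{Thm}\label{main}
Suppose that $C$ is compact, and let $a:\cX\to\cA$ be as in Section \ref{scheme}. Then for every $t\in C$, every $k$ and general $\cN\in\Pic^0(A_t)$ we have
$$H^0(X_t,\Omega^k_{X_t}\otimes a^*\cN)=0\qquad\text{and}\qquad H^k(X_t,a^*\cN)=0 .$$
In particular $\chi(\cO_{X_t})=0$.
\end{Thm}

\noindent{\bf Proof:} Identify $\Pic^0(A_t)$ with the group of unitary characters of $\Lambda$. Twisted Hodge numbers are constant in smooth families, and Hodge symmetry exchanges the two claims. By semicontinuity it suffices to prove the first claim on the fibre $a:X\to A$ over $\tau_0$, for one unitary character. We keep the notation of Section \ref{thimbles}.

Choose $0\neq Q\in R$ that annihilates $\ker\ell$. For $\chi\in\TT$ and $s\in\CC$ put $\chi_s(\lambda)=\chi(\lambda)e^{sz(\lambda)}$. Call $\chi$ {\em good} if $Q(\chi)\neq0$ and no $\chi_s$ lies in the support of ${\rm coker}\,\ell$. By Proposition \ref{module} i) almost every $\chi$ is good.

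Every character is uniquely of the form $\nu e^\xi$, where $\nu$ is unitary and $\xi$ is a complex linear form on the universal covering of $A$. We choose $\nu$ with three properties, each of which holds almost everywhere.
\begin{itemize}
\item[a)] The character $\nu e^\xi$ is good for almost every $\xi$. This is Fubini's theorem.
\item[b)] The $k$-th homology of $X$ with coefficients twisted by $\nu$ is $M\otimes_R\CC_\nu$. This holds on a Zariski open subset of $\TT$.
\item[c)] Every holomorphic $k$-form on $X$ twisted by $\nu$ has zero wedge product with all one-forms from $A$. Indeed, at a general $\cN$ all classes in $H^k(X,a^*\cN)$ deform with $\cN$. So they are killed by cup product with $H^1(A,\cO_A)$ \cite{GL87}, and we apply complex conjugation.
\end{itemize}

Let $\alpha$ be such a twisted form. We view it as a closed holomorphic form on $\wt X$ with $\lambda^*\alpha=\nu(\lambda)\alpha$. Take $\xi$ such that $\chi=\nu e^\xi$ is good. By c) the forms $e^{\xi+sz}\alpha$ are closed, so for $c\in M$ we may define
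$$I_c(s)=\int_c e^{\xi+sz}\alpha .$$
This is an entire function of exponential type, and $I_{Pc}(s)=P(\chi_s)I_c(s)$ for $P\in R$. Since $Q(\chi_s)$ is not identically zero, $I_c$ depends only on $\ell(c)$.

Let $0\neq e\in\Psi$. Choose $P\in R$ that annihilates ${\rm coker}\,\ell$, with $P(\chi_s)$ not identically zero, and choose $c$ with $\ell(c)=e\otimes P$. The meromorphic function
$$J_e(s)=I_c(s)/P(\chi_s)$$
does not depend on these choices. For any given $s$ we can arrange $P(\chi_s)\neq0$, because $\chi$ is good. Hence $J_e$ is entire. An entire quotient of functions of exponential type is again of exponential type, by Lindel\"of's theorem (see \cite{Le96}).

Let $s$ tend to infinity along a ray $\RR_{>0}\,s_0$ for which $\Re(s_0z)$ is injective on $\Lambda$. Only countably many rays are excluded. Let $\lambda$ be the exponent of $P$ at which $\Re(s_0z)$ is largest. Then $e^{-sz(\lambda)}P(\chi_s)$ has a non-zero limit. Represent $c$ as in Proposition \ref{module} ii), with $h\circ b=\Re(s_0z)$. On this cycle $e^{s(z-z(\lambda))}$ is bounded by one, and it tends to zero outside the level set $\{z=z(\lambda)\}$.

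The level set does not contribute to the integral. Indeed $\alpha\wedge dz=0$ implies that $\alpha$ restricts to zero on the smooth locus of the reduced level set. By Whitney's condition (a) it then restricts to zero on all strata of the level set. Dominated convergence now gives $e^{-sz(\lambda)}I_c(s)\to0$, and hence $J_e(s)\to0$ along the ray.

Choose three such rays that cut $\CC$ into sectors of angle less than $\pi$. By the Phragm\'en--Lindel\"of principle $J_e$ is bounded. So $J_e=0$ for all $e$.

Finally let $c\in M$ be arbitrary, and take $P$ as above with $P(\chi)\neq0$. Modulo $\ker\ell$, the class $Pc$ is an $R$-linear combination of classes $c'$ with $\ell(c')=e\otimes P$. Hence $I_c(0)=0$. We have shown that $\int_c e^\xi\alpha=0$ for almost every $\xi$, and by continuity $\int_c\alpha=0$. By b) the twisted cohomology class of $\alpha$ is zero. Since $\nu$ is unitary, Hodge theory gives $\alpha=0$.

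The last claim follows from $\chi(\cO_X)=\chi(X,a^*\cN)$. \hfill$\Box$

\subsection{The Kodaira dimension of the fibres}

We use two results on the set $V^0(Y)=\{\cN\in\Pic^0(Y):H^0(Y,K_Y\otimes\cN)\neq0\}$ of a smooth projective variety $Y$. Its irreducible components are translates of abelian subvarieties by torsion points (\cite{GL91}, \cite{Si93}). If $Y$ has maximal Albanese dimension, then these abelian subvarieties generate one of dimension $\kappa(Y)-\dim Y+q(Y)$, by Chen and Hacon (\cite{CH01}, Thm.~1).

\begin{Cor}\label{kodaira}
Suppose that $C$ is compact. For very general $t$ let $Y$ be a desingularization of the Stein factorization of the Albanese map of $X_t$. Then
$$\kappa(Y)\leq\dim Y-rm .$$
In particular $rm\leq n$. If the fibres have maximal Albanese dimension, then $\kappa(X_t)\leq n-rm$ for all $t$.
\end{Cor}

\noindent{\bf Proof:} The varieties $Y$ and $X_t$ have the same Albanese variety. Let $\cN_0+S$ be a component of $V^0(Y)$, with $\cN_0$ torsion and $S$ an abelian subvariety. Since $t$ is very general and the algebraic monodromy group is connected, $S$ corresponds to a rational sub-VHS of $R^1f_*\QQ$. Let $\WW$ be its intersection with $\WW_{\max}$.

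Pull back multiplication by a sufficiently divisible integer on the Albanese scheme, take a connected component, and replace $C$ by an unramified covering. This gives a smooth family $\cX'$ with connected fibres, finite and unramified over $\cX$, such that $\cN_0$ is trivial on $X'_t$. Pulling back forms from $Y$ we find $H^0(X'_t,\Omega^{\dim Y}\otimes\cN)\neq0$ for all $\cN\in S$. By Theorem \ref{main} for $\cX'$, this forces $\WW=0$.

So all the subvarieties $S$ belong to the sum of the isotypic components other than $\WW_{\max}$. They generate an abelian variety of dimension at most $q(Y)-rm$, and the theorem of Chen and Hacon gives the inequality. Since $\kappa(Y)\geq0$ we get $rm\leq n$. The last claim follows because the Kodaira dimension is constant in the family (\cite{CH01}, Cor.~2). \hfill$\Box$

\begin{Cor}\label{cusps}
Let $f:\cX\to C$ be a smooth projective family of $n$-folds of general type such that $R^1f_*\RR$ contains $\LL$. Suppose that $n\leq2$, or that $n=3$ and $K_{X_t}$ is nef, or that $X_t$ has maximal Albanese dimension. Then $C$ is not compact.
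\end{Cor}

\noindent{\bf Proof:} Curves of general type have $\chi(\cO)<0$, and surfaces of general type have $\chi(\cO)>0$. For a smooth threefold with $K$ nef and big, Miyaoka's inequality \cite{Mi87} gives $\chi(\cO)=-K\cdot c_2/24\leq-K^3/72<0$. In these cases Theorem \ref{main} applies. The last case is Corollary \ref{kodaira}. \hfill$\Box$

\begin{Rem}{\rm
The hypothesis $m\geq1$ can be satisfied over compact curves that are not Shimura curves. The modular embeddings of cocompact triangle groups \cite{CW90} give such families of abelian varieties, and $\cX=\cA$ attains the bound $rm=n$. Blowing up the zero section of $\cA$ shows that the one-form may have zeros over a compact base. So Theorem \ref{main} cannot be obtained by showing that it vanishes nowhere.}
\end{Rem}

\end{document}
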